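\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,palatino}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\R{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Periodic Reeb orbits and invariant ends]{A short proof of the
existence of periodic Reeb orbits on overtwisted $b^m$-contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of a theorem of Miranda and Oms on
periodic Reeb orbits of overtwisted contact $3$-manifolds with
$\R^+$-invariant ends, and of its version for $b^m$-contact manifolds. The
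original proof carries out Hofer's bubbling analysis on a non-compact manifold.
We show by the intermediate value theorem that every invariant end contains a
one-parameter family of periodic orbits, so the existence statement needs
neither holomorphic curves nor an overtwisted disk. When there is an
overtwisted disk, we obtain a contractible orbit from Hofer's theorem for
closed manifolds, by doubling the manifold and rescaling the contact form.
\end{abstract}

\maketitle

\section{Introduction}

According to the Weinstein conjecture, every Reeb flow on a closed manifold has
a periodic orbit. In dimension $3$ this is a theorem of Taubes \cite{Taubes}.
The overtwisted case had been settled earlier by Hofer \cite{Hofer}, whose
method gives more: the orbit is contractible, and the overtwisted disk controls
its period.

On open manifolds the conjecture fails, even for overtwisted forms \cite{PP},
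so a condition at infinity is needed. One such condition comes from singular
contact geometry. A $b^m$-contact form has a pole of order $m$ along a surface
$Z$. When its coefficients near $Z$ do not depend on the normal coordinate, the
complement of $Z$ is a contact manifold whose ends are invariant under
translation.

Miranda and Oms \cite[Theorem 8.9]{MO} proved that an overtwisted contact
$3$-manifold with such ends has a one-parameter family of periodic Reeb orbits
in the invariant part, or else a periodic orbit away from that part. Their
version for $b^m$-contact manifolds \cite[Theorem 8.2]{MO} also asserts that
the orbits are contractible. Their proof, the only one we know of, follows a
Bishop family of holomorphic disks in the symplectization of the open manifold.
It establishes energy bounds for this family and then treats separately the
bubbles that stay in a compact set and those that escape to infinity. Hofer's
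analysis has also been adapted to other non-compact settings, such as leaves of
contact foliations \cite{PP} and virtually contact structures \cite{Bae,BWZ}.

We prove both theorems without any analysis on non-compact manifolds. There are
two independent arguments.

The first one shows that the family of periodic orbits in the invariant part
\emph{always} exists (Theorem \ref{thm:end}). On an end
$\Sigma\times[0,\infty)$ the Reeb flow covers a flow on the surface $\Sigma$,
and the latter has an annulus of closed orbits. Over the orbits near one side
of the annulus the Reeb flow drifts outwards, and near the other side it drifts
inwards. Somewhere in between it closes up. This proves
\cite[Theorem 8.9]{MO} using only Stokes' theorem and basic facts about flows.

These orbits need not be contractible, and the second argument produces one
that is (Theorems \ref{thm:bm} and \ref{thm:open}). We embed a large compact
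piece of the manifold in its double. We then multiply the contact form by a
function that grows along the ends from $1$ to a large constant. Hofer's
theorem gives a contractible orbit whose period is bounded independently of
these choices. The orbit is too short to lie where the factor is large, and a
one-line monotonicity formula keeps it out of the region where the factor
varies. It is therefore an orbit of the original form. This argument quotes two
classical theorems on closed manifolds: Hofer's theorem, and Eliashberg's
theorem on extending contact structures. An input such as the former is
unavoidable, because for $Z=\emptyset$ the statement to be proved is Hofer's
existence theorem.

Several ingredients have precedents. The first integral used in the first
argument is the one with which Miranda and Oms find periodic orbits on $Z$
itself \cite[Proposition 6.1]{MO}. Its zero set is Giroux's dividing set
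\cite{Giroux}, which is known to consist of Reeb orbits for certain special
contact forms; see for instance \cite[Proposition 4.4]{Kom}. Completing a
manifold with boundary to a closed one before running Hofer's argument appears
in Etnyre--Ghrist \cite{EG} and Rechtman \cite{Rechtman}. Closest to our second
argument is a recent result of Nakamura and del Pino \cite[Section 1]{NP}. They
show that an overtwisted contact form on a manifold with boundary has a
contractible orbit of bounded period once it is made large away from a
neighbourhood of the overtwisted disk. We use the same rescaling, though not
their result. Their orbit belongs to the rescaled form; what we add is that,
for invariant ends, one can force it to belong to the original form. Finally,
del Pino and Presas \cite{PP} use a perturbation that is monotone in the
invariant direction to remove the periodic orbits of an explicit form on
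$S^2\times\R$. Lemma \ref{lem:monotone} is in the same spirit.

\textbf{Organization of this article:} Section \ref{sec:prelim} fixes the
setting and describes the Reeb field on an invariant end. Section
\ref{sec:review} states the two classical theorems. Section \ref{sec:end}
contains the first argument and does not depend on Section \ref{sec:review}.
Section \ref{sec:ot} contains the second one. In Section \ref{sec:hyp} we
discuss the role of the hypotheses.

\section{Preliminaries: $b^m$-contact forms and invariant ends}
\label{sec:prelim}

As in \cite[Section 8]{MO}, contact manifolds have dimension $3$. The Reeb
field $R_\alpha$ of a contact form $\alpha$ is defined by $\alpha(R_\alpha)=1$
and $\iota_{R_\alpha}d\alpha=0$. A \emph{periodic orbit of period $T>0$} is an
integral curve defined on $\R/T\mathbb{Z}$. As usual in Hofer's theorem, $T$
need not be the minimal period.

\begin{definition}\label{def:ends}
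A contact manifold $(W,\alpha)$ has \emph{$\R^+$-invariant ends} if
$W=K\cup(\Sigma\times[0,\infty))$, where $K$ is a compact manifold with
boundary $\Sigma=\Sigma\times\{0\}$, and $\mathcal{L}_{\partial_s}\alpha=0$ on
$\Sigma\times[0,\infty)$. Here $s$ is the coordinate on $[0,\infty)$.
Equivalently, on $\Sigma\times[0,\infty)$ we have
\begin{equation}\label{eq:form}
\alpha=u\,ds+\beta,\qquad u\in C^\infty(\Sigma),\quad\beta\in\Omega^1(\Sigma).
\end{equation}
We call $W\setminus K$ the \emph{invariant part}, and we put
$K_r=K\cup(\Sigma\times[0,r])$.
\end{definition}

This is the setting of \cite[Definition 8.4]{MO}, written in the coordinates
that the $\R^+$-action provides there.

Let now $M$ be a closed $3$-manifold, let $Z$ be the regular zero set of a
function $z$, and let $m\geq1$. A \emph{$b^m$-contact form with critical set
$Z$} is a contact form $\alpha$ on $M\setminus Z$ with two properties near $Z$:
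it equals $u\,\frac{dz}{z^m}+\beta$ with $u$ and $\beta$ smooth across $Z$, and
$z^m\alpha\wedge d\alpha$ extends to a volume form. It is
\emph{$\R^+$-invariant around $Z$} if $u$ and $\beta$ are pulled back from $Z$
on a tubular neighbourhood $Z\times[-\epsilon,\epsilon]$; see
\cite[Remark 8.5]{MO}.

\begin{remark}\label{rmk:bm}
In this case $(M\setminus Z,\alpha)$ has $\R^+$-invariant ends, with
$K=M\setminus(Z\times(-\epsilon,\epsilon))$. Indeed, on each side of $Z$ the
function $s=\int_{|z|}^{\epsilon}t^{-m}\,dt$ satisfies $ds=\pm\,dz/z^m$, and it
increases from $0$ to $\infty$ as $|z|$ decreases from $\epsilon$ to $0$.
\end{remark}

Formula \eqref{eq:form} defines a contact form on all of $\Sigma\times\R$. Its
Reeb field is invariant under translation, so
\begin{equation}\label{eq:reeb}
R_\alpha=g\,\partial_s+Y
\end{equation}
for a function $g$ and a vector field $Y$ on $\Sigma$.

\begin{lemma}\label{lem:basic}
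With this notation:
\begin{enumerate}
\item $ug+\beta(Y)=1$ and $du(Y)=0$.
\item The zeros of $Y$ are exactly the critical points of $u$, and $ug=1$ at
these points.
\item The function $u$ has a zero on each component of $\Sigma$, and $0$ is a
regular value.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is $\alpha(R_\alpha)=1$. The second follows by evaluating
$\iota_{\partial_s}d\alpha=-du$ on $R_\alpha$. The same formula shows that $du$
vanishes exactly where $\partial_s$ spans $\ker d\alpha=\R R_\alpha$, that is,
where $Y=0$. There $ug=1$ by (1), and in particular $u\neq0$. Finally, suppose
that $u$ has no zero on some component of $\Sigma$. Then $ds+\beta/u$ is a
contact form over that component. Hence $d(\beta/u)$ is an exact area form on a
closed surface, which Stokes' theorem forbids.
\end{proof}

\section{Review of classical results on closed contact manifolds}
\label{sec:review}

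\subsection{Hofer's theorem}

We use the same notion of \emph{overtwisted disk} as \cite{AH,MO}: an embedded
disk with Legendrian boundary whose characteristic foliation has exactly one
singular point, which is interior and elliptic.

\begin{theorem}[Hofer \cite{Hofer}; see also \cite{AH}]\label{thm:hofer}
Let $(U,\alpha)$ be a contact $3$-manifold containing an overtwisted disk $D$.
There is a constant $C>0$ with the following property. If $(N,\lambda)$ is a
closed contact $3$-manifold that contains $U$ as an open subset, and
$\lambda|_U=\alpha$, then $R_\lambda$ has a contractible periodic orbit of
period at most $C$.
\end{theorem}

\begin{remark}
The theorem is often quoted without the period bound, so we recall how the
bound is read off from Hofer's proof. The disk is first put in normal form near
its singular point, which is done inside $U$. One can then take
$C=\int_D|d\alpha|$. Indeed, the boundary of each Bishop disk is an embedded
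loop in $D$, so by Stokes' theorem its energy is at most $C$. The plane that
bubbles off inherits this bound. The orbit is a limit of loops in this plane,
so it is contractible, and its period is at most the energy of the plane. See
also the discussion in \cite[Section 1]{NP}.
\end{remark}

\subsection{Extension of contact forms}

\begin{theorem}[Eliashberg \cite{El}; see also {\cite[Theorem 1.1]{BEM}}]
\label{thm:ext}
Let $N$ be a closed oriented $3$-manifold and $A\subset N$ a closed subset. Let
$\eta_0$ be a nowhere vanishing $1$-form on $N$ with $\eta_0\wedge d\eta_0>0$
near $A$. Then there is a contact form $\eta$ on $N$ with $\eta=\eta_0$ near
$A$.
\end{theorem}

The references state this for cooriented plane fields: $\ker\eta_0$ is
homotopic to a contact structure, relative to a neighbourhood of $A$.
Multiplying a defining form by a suitable positive function gives the version
above.

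\section{Existence of periodic orbits in the invariant ends}\label{sec:end}

No overtwisted disk is assumed in this section.

\begin{theorem}\label{thm:end}
Let $\Sigma$ be a closed surface, let $\alpha=u\,ds+\beta$ be a
translation-invariant contact form on $\Sigma\times\R$, and let $\Gamma_0$ be a
component of $u^{-1}(0)$. Then there is a circle $\Gamma\subset\Sigma$,
isotopic to $\Gamma_0$, such that every Reeb orbit through $\Gamma\times\R$ is
periodic.
\end{theorem}

\begin{proof}
On the open set $\Sigma'=\{du\neq0\}$, choose a vector field $V$ with
$du(V)=1$. Let $(a,b)\ni0$ be the maximal interval of times $c$ for which the
flow $\psi_c$ of $V$ is defined on all of $\Gamma_0$. It is bounded because $u$
is. The circles $\Gamma_c=\psi_c(\Gamma_0)\subset u^{-1}(c)$ foliate an
embedded annulus in $\Sigma'$.

By Lemma \ref{lem:basic}, $Y$ is tangent to $\Gamma_c$ and has no zero on it.
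So $\Gamma_c$ is a periodic orbit $x_c(t)$ of $Y$. Let $T(c)$ be its minimal
period. By \eqref{eq:reeb}, during one turn over $\Gamma_c$ the coordinate $s$
of a Reeb orbit changes by
$$\Delta(c)=\int_0^{T(c)}g(x_c(t))\,dt .$$
This is a continuous function on $(a,b)$, and we have to show that it has a
zero.

Integrating $ug+\beta(Y)=1$ over one turn gives
\begin{equation}\label{eq:drift}
c\,\Delta(c)=T(c)-\int_{\Gamma_c}\beta\ \geq\ T(c)-B,
\qquad B:=\Big|\int_{\Gamma_0}\beta\Big|+\int_\Sigma|d\beta|.
\end{equation}
The inequality is Stokes' theorem on the annulus between $\Gamma_0$ and
$\Gamma_c$.

By maximality of $b$, some trajectory of $V$ starting on $\Gamma_0$ leaves
every compact subset of $\Sigma'$ as $c\to b$. Hence there are $c_n\in(0,b)$
with $c_n\to b$, and points $p_n\in\Gamma_{c_n}$ converging to a critical point
$p$ of $u$. By Lemma \ref{lem:basic}, $Y(p)=0$ and $g(p)=1/b>0$. By continuous
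dependence on initial conditions, we can fix $n$ so large that the
$Y$-trajectory of $p_n$ stays in $\{g>0\}$ for all times in $[0,B]$. If
$T(c_n)\leq B$, then $g>0$ on all of $\Gamma_{c_n}$, so $\Delta(c_n)>0$. If
$T(c_n)>B$, then $\Delta(c_n)>0$ by \eqref{eq:drift}.

At the other endpoint we have $c_n\in(a,0)$ and $g(p)=1/a<0$, and the same two
cases give $\Delta(c_n)<0$. So $\Delta(c)=0$ for some $c\in(a,b)$, and we take
$\Gamma=\Gamma_c$.
\end{proof}

\begin{corollary}\label{cor:end}
In a contact manifold with $\R^+$-invariant ends, each end contains a
one-parameter family of periodic Reeb orbits tending to infinity. In
particular, suppose that a $b^m$-contact form on a closed $3$-manifold is
$\R^+$-invariant around $Z$. Then each component of $Z$ is approached from both
sides by a family of periodic Reeb orbits.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:basic}(3), Theorem \ref{thm:end} applies to each component of
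$\Sigma$. Periodic orbits are compact, so all sufficiently high translates of
one of them lie in $\Sigma\times(0,\infty)$. The last assertion follows from
Remark \ref{rmk:bm}.
\end{proof}

This proves \cite[Theorem 8.9]{MO}, since its first alternative holds on every
open manifold with $\R^+$-invariant ends.

\section{Contractible orbits on overtwisted singular and non-compact contact
manifolds}\label{sec:ot}

We turn to the statement that includes contractibility.

\begin{theorem}[Miranda--Oms {\cite[Theorem 8.2]{MO}}]\label{thm:bm}
Let $\alpha$ be a $b^m$-contact form on a closed $3$-manifold $M$, and suppose
that it is $\R^+$-invariant around its critical set $Z$. If $M\setminus Z$
contains an overtwisted disk, then at least one of the following holds, with
$K$ as in Remark \ref{rmk:bm}.
\begin{enumerate}
\item Some periodic Reeb orbit in $M\setminus Z$ meets $K$ and is contractible.
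\item A one-parameter family of contractible periodic Reeb orbits in
$M\setminus Z$ tends to $Z$.
\end{enumerate}
Here the orbits are contractible in $M\setminus Z$, and hence also in the
symplectization.
\end{theorem}

By Remark \ref{rmk:bm}, this is the case $W=M\setminus Z$ of the following
theorem.

\begin{theorem}\label{thm:open}
Let $(W,\alpha)$ be a contact manifold with $\R^+$-invariant ends that contains
an overtwisted disk. Then $R_\alpha$ has a periodic orbit that is contractible
in $W$. Either this orbit meets $K$, or its forward translates form a
one-parameter family of contractible periodic orbits tending to infinity.
\end{theorem}

The plan is to apply Theorem \ref{thm:hofer} once, to a closed manifold all of
whose short periodic orbits are orbits of $\alpha$. Two lemmas prepare the
construction.

\subsection{Necessary lemmas}

The first lemma closes up the manifold without making any new loop
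contractible.

\begin{lemma}[Closing up]\label{lem:double}
For every $r>0$ there is a closed contact $3$-manifold $(N,\eta)$ containing
$K_r$, with $\eta=\alpha$ on $K_r$, and a continuous map $\rho:N\to W$ that is
the identity on $K_r$.
\end{lemma}

\begin{proof}
Let $N$ be the double of $K_{r+2}$, and let $\rho:N\to K_{r+2}$ be the folding
map. Identify $K_{r+2}$ with one half of $N$, and orient $N$ so that
$\alpha\wedge d\alpha>0$ on this half. Like every closed orientable
$3$-manifold, $N$ is parallelizable. In a trivialization of $T^*N$, the form
$\alpha$ is a map $K_{r+2}\to\R^3\setminus\{0\}$. Composing this map with
$\rho$ extends $\alpha$ to a continuous nowhere vanishing $1$-form on $N$.
Smooth this form without changing it on $K_{r+1}$, and apply Theorem
\ref{thm:ext} with $A=K_r$.
\end{proof}

The second lemma says that a monotone rescaling turns the first integral $u$
into a monotone quantity.

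\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $I$ be an open interval, let $f:I\to\R$ be smooth with $f'\geq0$, and let
$\lambda=e^{f(s)}(u\,ds+\beta)$ on $\Sigma\times I$. Then no periodic orbit of
$R_\lambda$ contained in $\Sigma\times I$ meets the set $\{f'>0\}$.
\end{lemma}

\begin{proof}
Cartan's formula gives
$f'\lambda=\mathcal{L}_{\partial_s}\lambda
=\iota_{\partial_s}d\lambda+d(e^fu)$. Evaluating on $R_\lambda$, we get
$$R_\lambda(e^fu)=f'.$$
So the non-negative function $f'$ has integral zero along any periodic orbit,
and therefore vanishes on it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}

\begin{proof}
Only the first assertion needs proof, because the forward translates of a
periodic orbit in $W\setminus K$ are periodic orbits homotopic to it. If
$\Sigma=\emptyset$, this assertion is Theorem \ref{thm:hofer}. Otherwise, after
replacing $K$ by some $K_r$, we may assume that the overtwisted disk lies in
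$U=\Int K$. We make the following choices, in this order.
\begin{enumerate}
\item Let $C$ be the constant of Theorem \ref{thm:hofer} for $(U,\alpha)$.
\item Let $L>C\max_\Sigma|g|$, with $g$ as in \eqref{eq:reeb}.
\item Let $(N,\eta)$ and $\rho$ be given by Lemma \ref{lem:double} for $r=3L$.
\item Let $\delta>0$ be a lower bound for the periods of $R_\eta$. It exists
because $N$ is compact, so that every sufficiently short trajectory lies in a
flow box. Let $\kappa>0$ satisfy $e^\kappa\delta>C$.
\item Let $f:N\to\R$ be a smooth function that equals $0$ on $K_L$, equals
$\kappa$ on $N\setminus\Int K_{2L}$, and on $\Sigma\times(L,2L)$ depends only
on $s$ and satisfies $f'>0$.
\end{enumerate}
The contact form $\lambda=e^f\eta$ equals $\alpha$ on $U$. By Theorem
\ref{thm:hofer}, it has a periodic Reeb orbit $\gamma$ of period at most $C$
that is contractible in $N$. We claim that $\gamma\subset K_L$.

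Suppose first that $\gamma$ meets $\Sigma\times(L,2L)$. We have
$R_\lambda=R_\alpha$ on $\Sigma\times[0,L]$ and
$R_\lambda=e^{-\kappa}R_\alpha$ on $\Sigma\times[2L,3L]$. On both collars,
therefore, $|ds(R_\lambda)|\leq\max|g|<L/C$, and no trajectory crosses either
of them in time at most $C$. Hence $\gamma\subset\Sigma\times(0,3L)$, where
$\lambda=e^{f(s)}(u\,ds+\beta)$. This contradicts Lemma \ref{lem:monotone}.

Being connected, $\gamma$ thus lies either in $K_L$ or in
$N\setminus\Int K_{2L}$. On the latter set $R_\lambda=e^{-\kappa}R_\eta$, so
every periodic orbit contained in it has period at least $e^\kappa\delta>C$.
This proves the claim.

On $K_L$ we have $\lambda=\alpha$, so $\gamma$ is a periodic Reeb orbit of
$\alpha$. Since $\rho\circ\gamma=\gamma$, composing a null-homotopy of $\gamma$
in $N$ with $\rho$ gives a null-homotopy of $\gamma$ in $W$.
\end{proof}

\section{On the hypotheses}\label{sec:hyp}

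The overtwisted disk plays no role in Corollary \ref{cor:end}, but it cannot be
omitted from Theorem \ref{thm:bm}.

\begin{example}
The $b$-contact form $\alpha=\sin\phi\,\frac{dx}{\sin x}+\cos\phi\,dy$ on
$\mathbb{T}^3$ is $\R^+$-invariant around $Z=\{\sin x=0\}$, and
$$R_\alpha=\sin\phi\,\sin x\,\partial_x+\cos\phi\,\partial_y .$$
Away from $Z$, the coordinate $x$ is strictly monotone along orbits with
$\sin\phi\neq0$, while $R_\alpha=\pm\partial_y$ where $\sin\phi=0$. So the
periodic orbits away from $Z$ are exactly the $y$-circles in $\{\sin\phi=0\}$
and their iterates. These are the families predicted by Corollary
\ref{cor:end}, and none of them is contractible. In \cite[Example 6.8]{MO} this
form is said to have no periodic orbits away from $Z$; that statement overlooks
the set $\{\sin\phi=0\}$.
\end{example}

Invariance cannot be omitted from Corollary \ref{cor:end} or from Theorem
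\ref{thm:open}. There are $b$-contact forms on $S^3$ with no periodic orbit
away from the critical set \cite{FMOP,MO}. There are also small perturbations
of an invariant overtwisted form on $S^2\times\R$ with no periodic orbit at all
\cite{PP}.

Finally, Lemma \ref{lem:monotone} holds in every dimension, with the same
proof. The proof of Theorem \ref{thm:end}, on the other hand, uses that the
regular levels of $u$ are curves. This leaves the following question.

\begin{question}
Let $\Sigma$ be a closed manifold of dimension $2n\geq4$. Does every
translation-invariant contact form on $\Sigma\times\R$ have a periodic Reeb
orbit?
\end{question}

\end{document}
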